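# Orthogonality of the upper branch and the Fermi-Fermi mapped state of 1d trapped two-component Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the squared overlap $F$ between the adiabatically prepared state of an infinitely repulsive 1d two-component Fermi gas and Girardeau's Fermi-Fermi mapped state depends on the particle numbers $n_1\ge n_2$ ($n=n_1+n_2$). For vanishing polarization, we prove that $F^{1/n}$ tends to Gauss's constant $\Gamma(1/4)^2/(2\pi)^{3/2}=0.8346\ldots$ in every smooth convex trap, with an error bound independent of the trap. For harmonic confinement, we prove that $-\ln F$ is of order $n_2\ln(n/n_2)$ for all populations with $n\ge3$, and we obtain the exact asymptotics for every fixed $n_2$. The derivations rest on a force-balance identity for the exchange coefficients and on a correlation inequality for Heisenberg chains with arbitrary antiferromagnetic couplings.

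---

In one dimension, infinitely strong contact repulsion prevents particles from passing each other. For identical bosons, this fixes the ground state in terms of that of non-interacting (NI) fermions [1]. For two-component fermions, it leaves the amplitude of each spin ordering undetermined [2]. Girardeau proposed to fix these amplitudes by a generalized Fermi-Fermi mapping, which yields a state $\psi_{\rm G}$ [3]. Gharashi and Blume [4] showed that a slow increase of the repulsion, i.e., a sweep along the upper branch, produces a different state $\psi_{\rm adia}$. For harmonically trapped $(n_1,n_2)=(2,1)$, $(3,1)$ and $(2,2)$ systems, they reported the values $8/9$, $4/5$ and $0.865(7)$ for

$$F=|\langle\psi_{\rm adia}|\psi_{\rm G}\rangle|^2 .$$

It was subsequently found that $\psi_{\rm adia}$ is the ground state of a Heisenberg chain with site-dependent couplings [5,6], and this chain has been realized experimentally [7]. The couplings are many-dimensional integrals. They have been computed for up to about 35 particles [8] and estimated in the local density approximation [6]. For $n_2=1$, Levinsen *et al.* [9] obtained $F\approx\sqrt{\pi/n}$ from an accurate but approximate ansatz. For a uniform ring, the closely related overlap with the Néel state has a determinant representation [10], whose asymptotics was analyzed by Brockmann and Stéphan [11]. These Bethe ansatz results do not apply to the inhomogeneous chain of a trapped gas.

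This Letter establishes the large-$n$ behavior of $F$ with the exact couplings. We show that the decay rate of the integrable ring carries over to all smooth convex traps, and we treat harmonically trapped gases of arbitrary polarization.

We consider $n_1\ge n_2\ge1$ fermions with Hamiltonian ($\hbar=m=1$)

$$H=\sum_{j=1}^n\Big[-\frac12\frac{\partial^2}{\partial z_j^2}+V(z_j)\Big]+g\sum_{j\le n_1<k}\delta(z_j-z_k).$$

The potential $V$ is smooth and convex, tends to $+\infty$ as $|z|\to\infty$, and grows at most polynomially. It may depend on $n$. For $0\le g<\infty$ the ground state is non-degenerate [12], and $\psi_{\rm adia}$ is its limit as $g\to\infty$. This limit is always taken before $n\to\infty$.

Let $\psi_{\rm ideal}$ be the ground state of $n$ identical NI fermions, so that $\psi_{\rm G}=\psi_{\rm ideal}\prod_{j\le n_1<k}{\rm sgn}(z_j-z_k)$. By antisymmetry, it suffices to consider the region $z_1<\dots<z_{n_1}$, $z_{n_1+1}<\dots<z_n$. There, the lowest states at $1/g=0$ have the form $u(\sigma)|\psi_{\rm ideal}|$, where $\sigma$ lists the spins from left to right. The state $\psi_{\rm G}$ has constant $u$.

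We use the result of Refs. [5,6] in the following form. The states reached as $g\to\infty$ are eigenvectors of

$$A=\sum_{k}J_ke_k,\qquad e_k=|t\rangle\langle t|_{k,k+1},\qquad |t\rangle=|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle, \tag{1}$$

and their first-order energy shifts are the eigenvalues multiplied by $-1/g$. Up to a sublattice sign, $-A$ is the Heisenberg antiferromagnet. Let $x_1<\dots<x_n$ be the ordered positions and $\varphi=\sqrt{n!}\,|\psi_{\rm ideal}|$. Then

$$J_k=\int_{x_1<\dots<x_k=x_{k+1}<\dots<x_n}|\partial_k\varphi|^2\prod_{i\ne k}dx_i ,\qquad J_0=J_n=0 .$$

From now on, $K$ is the largest eigenvalue of $A$ in the $(n_1,n_2)$ sector, and $u$ is its positive normalized eigenvector. Thus

$$F=\binom{n}{n_2}^{-1}\Big[\sum_\sigma u(\sigma)\Big]^2. \tag{2}$$

We first derive an identity for the couplings. The function $\varphi$ vanishes on the boundary of the ordered region and decays exponentially, as do its first two derivatives. Multiplying its Schrödinger equation by $\partial_i\varphi$ and integrating by parts gives the Rellich-type relation

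$$\langle V'(x_i)\rangle=-\tfrac12\oint|\nabla\varphi|^2\nu_i\,dS,$$

where $\nu$ is the outward normal. On the face $x_k=x_{k+1}$ we have $\nu_k=-\nu_{k+1}=1/\sqrt2$, $|\nabla\varphi|^2=2|\partial_k\varphi|^2$ and $dS=\sqrt2\prod_{i\neq k}dx_i$. Hence $\langle V'(x_i)\rangle=J_{i-1}-J_i$, or

$$J_k=-\sum_{i\le k}\langle V'(x_i)\rangle . \tag{3}$$

The $k$th coupling therefore equals the force that the trap exerts on the $k$ leftmost particles.

Since $V'$ is non-decreasing and not constant, the sequence $J_k$ is strictly concave. We rescale $A$ so that $\max_kJ_k=1$. Concavity then gives, for every trap in our class,

$$J_k\ge\frac{\min(k,n-k)}{n},\qquad \sum_k|J_{k+1}-J_k|=2. \tag{4}$$

Applying $A$ to the constant vector gives

$$\mathcal E(\sigma)=2\sum_{k:\,\sigma_k\ne\sigma_{k+1}}J_k. \tag{5}$$

For $n\ge3$, exchanging the two unlike neighbors in $\uparrow\cdots\uparrow\downarrow\cdots\downarrow$ strictly increases $\mathcal E$. Thus $\psi_{\rm G}$ coincides with no adiabatic eigenstate, and $F<1$.

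We now state the two main results, which are proved in the supplemental material. Throughout, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

**(i) Convex traps.** Let $\epsilon=(n_1-n_2)/n+n^{-1/2}$. For all $n_1$, $n_2$ and $V$,

$$\Big|\frac{\ln F}{n}-\ln\mathcal G\Big|\le C\sqrt\epsilon\,\ln\frac4\epsilon,\qquad \mathcal G=\frac{\Gamma(1/4)^2}{(2\pi)^{3/2}} . \tag{6}$$

In particular, $F=\mathcal G^{\,n}\exp[O(n^{3/4}\ln n)]$ for balanced gases, uniformly in the trap.

**(ii) Harmonic trap.** For all $n_1\ge n_2\ge1$ with $n\ge3$,

$$c\,n_2\ln\frac n{n_2}\le-\ln F\le C\,n_2\ln\frac n{n_2}, \tag{7}$$

$$\Big|\ln F+\frac{n_2}2\ln\frac n{n_2}\Big|\le Cn_2 . \tag{8}$$

For fixed $n_2$ and $n\to\infty$,

$$F=[1+o(1)]\;\Gamma\Big(1+\frac{n_2}2\Big)\Big(\frac{16\sqrt6}{3\pi n}\Big)^{n_2/2}. \tag{9}$$

For one impurity, Eq. (9) gives $\sqrt n\,F\to(32/3)^{1/4}\approx1.807$. The ansatz of Ref. [9] thus has the correct exponent, while its prefactor $\sqrt\pi\approx1.772$ is about 2% too small.

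Equation (6) does not follow from a local density approximation for the energy. The chain is gapless and $F$ is exponentially small, so the energy density of a trial state does not control its overlap. We show instead that the matrix elements of $e^{TA}$ between valence-bond states factorize, up to an error governed by a crossing probability in the random-cluster representation of the chain [13]. A crossing estimate [14] then lets us replace the ground state by a finite imaginary-time evolution, which can be cut into uniform pieces.

In summary, the moderate discrepancy found for three and four atoms in Ref. [4] grows into orthogonality in large systems. The decay is algebraic for a fixed number of impurities in a harmonic trap. It is exponential, with a trap-independent rate, for unpolarized gases. At fixed intermediate polarization, Eq. (7) proves exponential decay, but the exact rate remains open.

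---

# Supplemental material

## A. Approximate factorization of the propagator

This section treats Eq. (1) on a ring with an even number $L$ of sites and arbitrary $J_1,\dots,J_L\ge0$. An open chain has $J_L=0$.

A *pairing* $a$ matches the sites by non-crossing chords, and $|a\rangle$ is the product of $|t\rangle$ over its chords. Each $e_k$ maps a pairing to one or two times a pairing. The scalar product $\langle a|b\rangle$ has a factor 2 for each loop formed by $a$ and $b$. Every chord joins an odd and an even site, so the Néel state $N={\uparrow\downarrow\uparrow\downarrow}\cdots$ satisfies $\langle N|a\rangle=1$.

Let $D=(1,2)(3,4)\cdots$ and $W=(2,3)(4,5)\cdots(L,1)$. Let $\Lambda$ be the largest eigenvalue of $A$ over all sectors. For $T>0$, define

$$Z(a,b)=\langle a|e^{TA}|b\rangle,\qquad \Delta=\frac{Z(W,W)Z(D,D)}{Z(W,D)^2},\qquad \Phi=\ln\frac{Z(N,D)^2}{Z(D,D)}-T\Lambda .$$

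If $b$ is a pairing and $a$ is a pairing or $N$, we claim that

$$1\le\frac{Z(a,b)Z(D,D)}{Z(a,D)Z(D,b)}\le\Delta, \tag{S1}$$

$$0\le\partial_{J_k}\ln Z(a,b)\le2T. \tag{S2}$$

*Graphical representation.* We use a discrete version of the representation in Ref. [13]. Replace $e^{TA}$ by

$$\Big[\prod_{k\ \rm odd}(1+\tau J_ke_k)\prod_{k\ \rm even}(1+\tau J_ke_k)\Big]^M,\qquad\tau=T/M,$$

and let $M\to\infty$ at the end. Consider a cylindrical grid with $m=L/2$ columns and rows $0,\dots,M$, where column $x$ lies between sites $2x-1$ and $2x$. The factors of the $s$th layer correspond to edges as follows.

- For $k=2x-1$, the edge joins $(x,s-1)$ to $(x,s)$. It is open if the term $1$ is chosen.
- For $k=2x$, the edge joins $(x,s)$ to $(x+1,s)$. It is open if the term $e_k$ is chosen.

A pairing $a$ partitions the columns into $|a|$ classes, two columns being equivalent if no chord separates them. The pairing $D$ gives singletons, and $W$ gives a single class. We identify vertices of the bottom row according to $a$ and those of the top row according to $b$. The resulting graph is planar.

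If the set $\omega$ of open edges has $k(a,\omega,b)$ connected components, Euler's formula gives $2k(a,\omega,b)+|\omega|-(M-1)m-|a|-|b|$ loops. Hence $Z(a,b)=\sum_\omega w(a,\omega,b)$, with

$$w(a,\omega,b)=2^{-|a|-|b|}\rho(\omega)\,4^{k(a,\omega,b)},$$

where $\rho$ is a product over edges that does not depend on $a$ or $b$.

The same count gives $\langle D|a\rangle=2^{|a|}$ and $\langle W|a\rangle=2^{m+1-|a|}$. Each term of the expansion maps $b$ to a multiple of a pairing, so the weights for the Néel state are

$$w(N,\omega,b)=2^{-(m+1)/2}\sqrt{w(D,\omega,b)\,w(W,\omega,b)}. \tag{S3}$$

*Proof of Eq. (S2).* Inserting one $e_k$ changes the number of loops by one, and thus multiplies a matrix element by at most 2. By Eq. (S3), this also holds for $a=N$. There are $M$ factors containing $J_k$, so $0\le\partial_{J_k}Z\le2M\tau Z$.

*Proof of Eq. (S1).* Write $a\preceq a'$ if the partition of $a$ refines that of $a'$. Represent each class by a complete graph. Component counts obey $k(E)+k(E')\le k(E\cup E')+k(E\cap E')$ for any edge sets $E,E'$. Therefore, for $a\preceq a'$ and $b\preceq b'$,

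$$w(a',\omega,b)\,w(a,\omega',b')\le w(a',\omega\cup\omega',b')\,w(a,\omega\cap\omega',b).$$

By Eq. (S3), the geometric mean of the cases $(a,a')=(D,D)$ and $(D,W)$ is the same inequality for $(D,N)$. Likewise, $(D,W)$ and $(W,W)$ give it for $(N,W)$. We may thus set $D\preceq N\preceq W$.

The four functions theorem [15] states that, for non-negative functions, $f_1(\omega)f_2(\omega')\le f_3(\omega\cup\omega')f_4(\omega\cap\omega')$ implies $\sum f_1\sum f_2\le\sum f_3\sum f_4$. It yields $Z(a',b)Z(a,b')\le Z(a',b')Z(a,b)$. Three instances are

$$\begin{aligned}Z(a,D)Z(D,b)&\le Z(a,b)Z(D,D),\\ Z(W,D)Z(a,b)&\le Z(W,b)Z(a,D),\\ Z(W,b)Z(D,W)&\le Z(W,W)Z(D,b).\end{aligned}$$

The first is the lower bound in Eq. (S1). The product of the other two gives the upper bound.

*Approximate eigenvectors.* By linearity, Eq. (S1) extends to non-negative combinations of pairings. Suppose that such a combination $v\ne0$ satisfies

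$$e^{TK'}\langle a|v\rangle\le Z(a,v)\le e^{TK'+\eta}\langle a|v\rangle \tag{S4}$$

for $a=N$ and all pairings $a$. Estimating $Z(N,v)^2/Z(v,v)$ once by Eq. (S1) and once by Eq. (S4) gives

$$\ln\frac{\langle N|v\rangle^2}{\|v\|^2}=\Phi+T(\Lambda-K')+O(\eta+\ln\Delta). \tag{S5}$$

*Changing and cutting bonds.* Equation (S2) and $\|e_k\|=2$ show that replacing $J$ by $J'$ changes $\Phi$ and $\ln\Delta$ by at most

$$CT\sum_k|J_k-J_k'|. \tag{S6}$$

If vanishing even bonds, including bond $L$, cut the ring into intervals, then $\Phi$ is the sum of the contributions of these intervals. The same holds for $\ln\Delta$ up to $O(1)$ per cut. Indeed, $W$ is obtained from the product of the intervals' states $W$ by applying one $e_k$ at each interior cut.

## B. Crossing estimate for a uniform chain

Consider an open chain of even length $\ell$ with constant coupling $j$, and put $h=jT$. We show that

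$$\ln\Delta\le C[\ell\,\theta(h)+h],\qquad\theta(h)=\frac{\ln(e+h)}{e+h}. \tag{S7}$$

We use the FKG inequality, the comparison of boundary conditions and the domain Markov property of random-cluster measures [16].

Let $\phi^b$ be the probability measure proportional to $w(D,\omega,b)$. It is a random-cluster measure on a rectangle, with cluster weight 4. Let $\kappa$ be the number of components that meet the bottom row. The ratio $Z(W,b)/Z(D,b)$ equals $\phi^b[4^{-\kappa}]$ times a constant independent of $b$, so

$$\Delta=\phi^W[4^{-\kappa}]\big/\phi^D[4^{-\kappa}].$$

In particular $\Delta\le4^{\ell/2}$, which proves Eq. (S7) for $h<4$.

Condition $\phi^D$ on its highest open left-right crossing being a given path $\gamma$. The edges below $\gamma$ then have the same law as under $\phi^W$ conditioned on all edges on or above $\gamma$ being open. In both cases, $\kappa$ is the same function of these lower edges. Since $4^{-\kappa}$ is increasing in $\omega$, the FKG inequality gives $\phi^D[4^{-\kappa}\,|\,\gamma]\ge\phi^W[4^{-\kappa}]$. Summing over $\gamma$, we obtain

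$$\Delta\le1/\phi^D(\text{left-right crossing}).$$

As $M\to\infty$, the weight of each ordered sequence of operators $e_k$ converges, and these weights are summably dominated. The crossing event depends only on this sequence. Its probability therefore converges to that in the continuous-time model on $\{1,\dots,\ell/2\}\times[0,h]$. This model has cluster weight 4 and free boundaries, with columns cut at rate $1/2$ and bridged at rate $2$.

The ratio of the two rates equals the cluster weight, so the theorem of Ref. [14] on the critical quantum random-cluster model applies. It states that, under the free measure on $[-2r,2r]^2$, the square $[-r,r]^2$ is crossed from left to right with probability at least $c$, for all integers $r\ge1$.

Take $r=\lfloor h/4\rfloor$. Some unit interval on the left side of the square is then connected to some unit interval on the right side with probability at least $c/(4r^2)$. This lower bound persists in any larger free rectangle.

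Place copies of this event side by side, reflecting every second copy so that adjacent end intervals coincide, and require these intervals to have no cuts. At most $4r$ columns remain uncovered at the ends. Cross each of them by a bridge between uncut unit intervals. Each additional requirement is increasing and has probability at least $c$, because one cut or bridge changes the cluster weight by at most a factor 4. The FKG inequality now gives

$$\ln\Delta\le C[(\ell/r)\ln(2r)+r],$$

which proves Eq. (S7).

## C. Néel weight of the uniform ring

Let $p_\ell$ be the squared Néel amplitude of the normalized top eigenvector of a uniform ring, with $\ell$ divisible by four. Its decay rate is known [11]. Since we need a controlled remainder, we prove

$$\ln p_\ell=\ell\ln\mathcal G+O(\sqrt\ell). \tag{S8}$$

We use two published results. First, the eigenvector is the Bethe state with $m=\ell/2$ real roots $\lambda_1<\dots<\lambda_m$, symmetric about zero, that satisfy [17]

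$$Y(\lambda_j)=2\pi\Big(j-\frac{m+1}2\Big),\qquad Y(x)=2\ell\arctan2x-2\sum_k\arctan(x-\lambda_k).$$

Second, by Ref. [10],

$$p_\ell=\frac{\det X^+}{\det X^-}\prod_{\lambda_j>0}\frac{\lambda_j^2+1/4}{16\lambda_j^2}, \tag{S9}$$

where the matrices are indexed by the positive roots and

$$X^\pm_{jk}=\delta_{jk}Y'(\lambda_j)+\frac2{1+(\lambda_j-\lambda_k)^2}\pm\frac2{1+(\lambda_j+\lambda_k)^2}.$$

*Positive residues.* Put $Q(x)=\prod_j(x-\lambda_j)$ and $B(x)=(x+i/2)^\ell/Q(x+i)$. For real $x$, we have $\arg B=m\pi/2-Y/2$. Thus the $B(\lambda_j)$ are purely imaginary and alternate in sign. It follows that $B(\lambda_j)/Q'(\lambda_j)=i\mu_j$, with real $\mu_j$ of a common sign. A partial fraction expansion, as in Ref. [18], gives

$$\frac{x^\ell}{Q(x+i/2)Q(x-i/2)}=1-\sum_j\frac{\mu_j}{(x-\lambda_j)^2+1/4}. \tag{S10}$$

Setting $x=0$ shows that $\mu_j>0$.

Define $S(x,y)=\sum_j\mu_jy/[(x-\lambda_j)^2+y^2]$. The left side of Eq. (S10) is non-negative for real $x$, so $S(x,1/2)\le1/2$. Convolution with the Poisson kernel then gives $0\le S(x,y)\le1/2$ for all $y\ge1/2$. Shifting $x$ by $i/2$ in Eq. (S10), we also have

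$$\frac{B(x)}{Q(x)}=1+i\sum_j\mu_j\Big[\frac1{x-\lambda_j}-\frac1{x-\lambda_j+i}\Big]. \tag{S11}$$

*The determinants.* Take the real part of Eq. (S11) and let $x\to\lambda_j$ along the real axis. This gives $\mu_jY'(\lambda_j)/2=1-S(\lambda_j,1)$, and hence $Y'(\lambda_j)\ge1/\mu_j$.

The kernel $2/[1+(x-x')^2]$ is positive semidefinite, and so are its restrictions to even and odd vectors. For a positive semidefinite matrix $P$, we have $0\le\ln\det(1+P)\le{\rm tr}\,P$. Therefore

$$0\le\ln\det X^\pm-\sum_{\lambda_j>0}\ln Y'(\lambda_j)\le4\sum_j\mu_j .$$

Comparing the $x^{-2}$ terms of Eq. (S10) at large $x$ gives $\sum\mu_j=m/4-\sum\lambda_j^2$. Thus $\sum\lambda_j^2\le m/4$, and only $O(\ell^{1/3})$ intervals $[k,k+1)$ with integer $k$ contain roots. Evaluating Eq. (S10) at the midpoint of such an interval shows that its $\mu_j$ sum to at most $1/2$. The logarithm of the determinant ratio is therefore $O(\ell^{1/3})$.

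*The product.* Let $q(y)=\prod_{\lambda_j>0}(y^2+\lambda_j^2)$. At $x=iy$, Eq. (S11) becomes

$$\frac{(y+1/2)^\ell}{q(y)q(y+1)}=1+S(0,y)-S(0,y+1).$$

The right side lies in $[1/2,3/2]$ for $y=0$ and for $y\ge1/2$. The numbers $b_k=\ln[q(k+1/2)/q(k)]$ consequently obey

$$b_k+b_{k+1}=\ell\ln\frac{k+1}{k+1/2}+O(1).$$

By the definition of $q$, they also satisfy $0\le b_k\le\ell/(4k)$ for $k\ge1$. Iterating $\lceil\sqrt\ell\,\rceil$ times gives

$$b_0=\ell\sum_{k\ge0}(-1)^k\ln\frac{k+1}{k+1/2}+O(\sqrt\ell)=\ell\ln\frac{\Gamma(1/4)}{\sqrt\pi\,\Gamma(3/4)}+O(\sqrt\ell).$$

The product in Eq. (S9) equals $2^{-\ell}e^{b_0}$. Using $\Gamma(1/4)\Gamma(3/4)=\pi\sqrt2$, we obtain Eq. (S8).

## D. Overlap in convex traps

This section proves Eq. (6). Since $2^{-n}\le F\le1$, we may assume that $\epsilon$ is small. Put $d=n_1-n_2$ and take $T\ge1$.

*Reduction to pairings.* A *pattern* $\alpha$ on the open chain consists of $n_2$ non-crossing arcs and $d$ unpaired sites, none of which lies under an arc. Its state has $|t\rangle$ on each arc and $\uparrow$ on each unpaired site. The operator $e_k$ annihilates $\alpha$ if both $k$ and $k+1$ are unpaired. Otherwise, it maps $\alpha$ to one or two times a pattern.

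Thus $A$ acts on pattern coefficients through a non-negative matrix, which has a non-negative eigenvector. By the Perron-Frobenius theorem in the spin basis, the corresponding state is a multiple of $u$. We may therefore write $u=\sum_\alpha c_\alpha|\alpha\rangle$, where $c_\alpha\ge0$ is an eigenvector of that matrix with eigenvalue $K$. The same argument shows that the top eigenvector of a uniform ring is a non-negative combination of pairings.

Append $d$ sites, so that $L=n+d$, and set $J_k=0$ for $k\ge n$. Joining the $j$th unpaired site from the right to site $n+j$ turns $\alpha$ into a pairing $\hat\alpha$. The vector $\hat u=\sum c_\alpha|\hat\alpha\rangle$ satisfies

$$\sum_\sigma u(\sigma)=2^{n_2}\langle N|\hat u\rangle,\qquad1\le\|\hat u\|^2\le2^d\binom nd .$$

The lower bound follows by projecting the new spins onto $\downarrow$. For the upper bound, group the patterns by their set $I$ of unpaired sites. Then $\|\hat u_I\|^2=2^d\|u_I\|^2$, and positivity gives $\sum_I\|u_I\|^2\le1$. The Cauchy-Schwarz inequality completes the bound.

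Since $4^{n_2}/(n+1)\le\binom n{n_2}\le4^{n_2}2^d$, Eq. (2) becomes

$$\ln F=\ln\frac{\langle N|\hat u\rangle^2}{\|\hat u\|^2}+O\Big(n\epsilon\ln\frac4\epsilon\Big).$$

Next, expand $e^{TA}$ in products of the $e_k$. A product that maps $\alpha$ to $2^r\beta$ maps $\hat\alpha$ to $2^r\hat\beta$. After summation over $\alpha$, the products that do not annihilate $\alpha$ therefore contribute exactly $e^{TK}\langle a|\hat u\rangle$ to $Z(a,\hat u)$. All other contributions are non-negative.

The non-annihilating products include all those that avoid the at most $2d$ bonds adjacent to unpaired sites of $\alpha$. By Eq. (S2), switching off these bonds reduces $Z(a,\hat\alpha)$ by at most a factor $e^{4dT}$. Hence Eq. (S4) holds for $\hat u$, with $K'=K$ and $\eta=4dT$.

Moreover, $\Lambda-2d\le K\le\Lambda$. Indeed, removing the first $d$ bonds subtracts a positive operator of norm at most $2d$. By spin-rotation symmetry, the remaining operator attains its largest eigenvalue with the first $d$ spins up and the next $2n_2$ spins balanced. Equation (S5) now gives

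$$\ln F=\Phi+O\Big(\ln\Delta+dT+n\epsilon\ln\frac4\epsilon\Big). \tag{S12}$$

*Division into uniform blocks.* Divide the $L$ sites into blocks of length $\ell=4\lceil\sqrt n/4\rceil$ and a shorter remainder. Switch off the bonds leaving each block and those in the remainder. Inside block $b$, replace all couplings by $j_b$, the maximum of $J_k$ over the sites $k$ of that block.

By Eq. (4), the total change of the couplings is $O(\sqrt n)$. Equation (S6) and the additivity stated after it give

$$\Phi=\sum_b\Phi_b+O(T\sqrt n),\qquad\ln\Delta=\sum_b\ln\Delta_b+O(T\sqrt n).$$

Closing a block into a uniform ring changes $\Phi_b$ and $\ln\Delta_b$ by $O(T)$. We apply Eq. (S5) to the top eigenvector of that ring, with $\eta=0$, and use Eq. (S8). This yields

$$\Phi_b=\ell\ln\mathcal G+O(\sqrt\ell+T+\ln\Delta_b).$$

Since $\theta$ is decreasing, Eq. (4) implies

$$\sum_b\ell\,\theta(j_bT)\le\sum_{k=1}^L\theta(J_kT)\le d+1+2\sum_{1\le k\le n/2}\theta(kT/n)\le d+1+\frac nT\ln^2(e+T).$$

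Combining these estimates with Eqs. (S7) and (S12), we find

$$\Big|\frac{\ln F}n-\ln\mathcal G\Big|\le C\Big[T\epsilon+\frac{\ln^2(e+T)}T+n^{-1/4}+\epsilon\ln\frac4\epsilon\Big].$$

The choice $T=\epsilon^{-1/2}\ln(4/\epsilon)$ proves Eq. (6).

## E. Overlap in the harmonic trap

This section proves Eqs. (7)–(9). By scaling we take $V=z^2/2$, and we write $s=n_2$. We may assume that $n$ is large, since $0<F<1$ in the finitely many remaining cases.

*Couplings.* The $x_k$ are distributed as the ordered eigenvalues of the Gaussian unitary ensemble [20]. Let $\gamma_k$ be the point at which the integral of the density $\sqrt{2n-x^2}/\pi$ reaches $k$. Reference [19] proves that, for each $\delta>0$,

$$\langle(x_k-\gamma_k)^2\rangle\le C_\delta\frac{\ln n}n\qquad\text{for }\delta n\le k\le(1-\delta)n.$$

The outer $2\delta n$ particles contribute $O(\sqrt\delta\,n^{3/2})$ to Eq. (3), because $\sum\langle x_k^2\rangle=n^2/2$. Before rescaling, the largest coupling $J_{\lfloor n/2\rfloor}$ is thus $[1+o(1)](2n)^{3/2}/(3\pi)$.

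Put $y=k-n/2$. For $|y|\le n/4$, $\gamma_k$ is comparable to $y/\sqrt n$, and for $y=o(n)$ it equals $[1+o(1)]\pi y/\sqrt{2n}$. We sum Eq. (3) outward from the center and use monotonicity for $|y|>n/4$. After rescaling, the non-negative quantities $U_k=4-2J_{k-1}-2J_k$ satisfy

$$\frac{cy^2}{n^2}-\frac Cn\le U_k\le\frac{Cy^2}{n^2}+\frac Cn. \tag{S13}$$

Uniformly for bounded $x=y/\sqrt n$, they also satisfy

$$nU_k=\Omega^2x^2+o(1),\qquad\Omega=\pi\sqrt{3/2}. \tag{S14}$$

*Energy.* Label configurations by the impurity sites $k_1<\dots<k_s$, and extend wave functions by zero to $\{1,\dots,n\}^s$. Let $\hat n_k$ be the impurity occupation of site $k$. As quadratic forms,

$$4s-A=\sum_{i=1}^s\mathsf h_i+2\sum_kJ_k\hat n_k\hat n_{k+1},$$

where $\mathsf h_i$ acts on $k_i$ and

$$\langle v|\mathsf h|v\rangle=\sum_kJ_k(v_k-v_{k+1})^2+\sum_kU_kv_k^2 .$$

The lowest eigenvalue $E=4s-K$ obeys

$$E\le Cs^2/n. \tag{S15}$$

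To see this, use the Slater determinant of the lowest $s$ sine modes on $R=\lceil\sqrt{ns}\,\rceil$ central sites. With unit couplings, its gradient energy is $O(s^3/R^2)$. This also bounds the interaction term, since the wave function drops to zero when one of two neighbors moves onto the other. By Eq. (S13), the potential energy is $O(sR^2/n^2)$.

*Upper bound on $F$.* Let $f=\sum_i|k_i-n/2|/R$ and $v=e^fu$. The eigenvalue equation for $u$ gives the Agmon-type identity

$$\langle v|(K-A)|v\rangle=\sum_{\{\sigma,\sigma'\}}A_{\sigma\sigma'}\,v(\sigma)v(\sigma')\,4\sinh^2\frac{f(\sigma)-f(\sigma')}2 .$$

The right side is at most $CsR^{-2}\|v\|^2$. By Eqs. (S13) and (S15), the mean of $\sum_i(k_i-n/2)^2$ in the normalized state $v$ is at most $Cns^2$. Hence $\langle f\rangle_v\le Cs$, and Jensen's inequality gives

$$\sum_\sigma e^{2f}u^2\le e^{2\langle f\rangle_v}\le e^{Cs}. \tag{S16}$$

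The Cauchy-Schwarz inequality now yields $(\sum u)^2\le e^{Cs}\sum e^{-2f}\le(CR)^s/s!$. With $\binom ns\ge(n/s)^s$, we obtain $F\le(Cs/n)^{s/2}$.

*Lower bound on $F$.* Every normalized one-particle vector satisfies

$$\max_kv_k^2\le C\big(\langle v|\mathsf h|v\rangle+1/n\big)^{1/2}. \tag{S17}$$

In the central half of the chain, $J_k\ge1/4$. There, $v_k^2$ exceeds its average, which is at most $C/n$, by at most $\sum|v_{k+1}^2-v_k^2|\le C\langle\mathsf h\rangle^{1/2}$. Outside the central half, $U_k\ge c$, so $v_k^2\le\min(1,C\langle\mathsf h\rangle)$. This proves Eq. (S17).

By Jensen's inequality, $2\ln\sum u$ is at least the Shannon entropy of $u^2$. That entropy is at least the sum over $i$ of the entropy of $k_i$ conditioned on the other coordinates. For each conditional wave function $v$, the entropy is at least $-\ln\max_kv_k^2$. Equations (S15) and (S17), together with Jensen's inequality, therefore give

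$$2\ln\sum u\ge-\frac s2\ln\Big[C\Big(\frac Es+\frac1n\Big)\Big]\ge\frac s2\ln\frac ns-Cs .$$

With $\binom ns\le(en/s)^s$, this completes the proof of Eq. (8).

*Fixed number of impurities.* Regard $n^{s/4}u$ as a normalized step function of $\xi_i=(k_i-n/2)/\sqrt n$. Equation (S15) bounds its difference quotients in $L^2$ on compact sets, and Eq. (S16) controls its tails. Every subsequence thus has a further subsequence that converges in $L^2$ and $L^1$.

The limit vanishes outside the chamber $\xi_1<\dots<\xi_s$. By Eq. (S14) and lower semicontinuity, its energy for $\sum_i(-\partial_i^2+\Omega^2\xi_i^2)$ is at most $\liminf nE$ along that subsequence. Conversely, sample smooth trial functions with compact support inside the chamber. Their interaction term vanishes for large $n$, so $\limsup nE$ is at most the Dirichlet ground state energy of the chamber.

The limit is therefore the unique positive Dirichlet ground state, which is proportional to

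$$\chi=\prod_{i<j}|\xi_i-\xi_j|\;e^{-\Omega\sum_i\xi_i^2/2}.$$

Equation (2) and Mehta's integrals [20] give

$$n^{s/2}F\to\frac{\big(\int_{\mathbb R^s}\chi\big)^2}{\int_{\mathbb R^s}\chi^2}=\Omega^{-s/2}\prod_{j=1}^s\frac{2^{j+2}\,\Gamma(1+j/2)^2}{\sqrt\pi\,j!}=\Big(\frac{16}\Omega\Big)^{s/2}\Gamma\Big(1+\frac s2\Big).$$

The last step uses the duplication formula. This is Eq. (9).

*Intermediate polarization.* Equation (8) implies the upper bound in Eq. (7). It also implies the lower bound when $s/n\le\delta$, for a small absolute constant $\delta$. It remains to show that $-\ln F\ge cn$ for $\delta\le s/n\le1/2$.

Let $P(\sigma)=u(\sigma)/\sum u$. Summing the eigenvalue equation shows that the function $\mathcal E$ of Eq. (5) has mean $K$ under $P$. Let $\bar{\mathcal E}$ be its mean under the uniform distribution. By Jensen's inequality, $-\ln F=\ln[\binom ns\sum P^2]$ is at least the relative entropy of $P$ with respect to the uniform distribution.

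Exchanging two spins changes $\mathcal E$ by at most 8. Revealing the spins one at a time, the Azuma-Hoeffding bound gives $\ln\langle e^{\beta(\mathcal E-\bar{\mathcal E})}\rangle_{\rm unif}\le32n\beta^2$. The Gibbs variational inequality then yields

$$-\ln F\ge\frac{(K-\bar{\mathcal E})^2}{128\,n}. \tag{S18}$$

Put $p=s/n-n^{-1/3}$ and $q=1-p$, so that $\bar{\mathcal E}=4pq\sum J_k+o(n)$. For small $t>0$, place on each pair of sites $(2j-1,2j)$ the normalized state

$$\sqrt{q^2-t}\,|{\uparrow\uparrow}\rangle+\sqrt{pq+t}\,\big(|{\uparrow\downarrow}\rangle+|{\downarrow\uparrow}\rangle\big)+\sqrt{p^2-t}\,|{\downarrow\downarrow}\rangle ,$$

with a final up spin if $n$ is odd. Then $\langle e_k\rangle=4(pq+t)$ within a pair and $\langle e_k\rangle=4pq+O(t^2)$ between pairs. Equation (4) gives $\sum_{k\ \rm odd}J_k\ge cn$. A sufficiently small fixed $t$ therefore yields $\langle A\rangle\ge\bar{\mathcal E}+cn$.

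By Chebyshev's inequality, the sectors with more than $s$ down spins have weight $O(n^{-1/3})$ in this state. In each other sector, the largest eigenvalue is at most $K$, since every spin multiplet present there also occurs with $s\le n/2$ down spins. As $\|A\|\le2n$, it follows that $K\ge\bar{\mathcal E}+cn-o(n)$. Equation (S18) then completes the proof of Eq. (7).
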